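\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\inapp}{\noindent\emph{Proof.} In the Appendix.\medskip}

\title{Finite-Sample Frequentist Validity of Bayesian Model Averaging over Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian model averaging is meant to carry uncertainty about the choice of instruments into inference about a causal effect. We prove that it does so in the frequentist sense. The setting is the Gaussian instrumental variables model with one endogenous regressor, known reduced-form covariance and the invariant prior on the effect. If Zellner's $g$ has a nonincreasing prior density, as under the hyper-$g$ prior, then posterior tail probabilities, measured on the projective line, are valid $p$-values at every level below one half. This holds in finite samples, for every number, strength and correlation of the instruments and for every prior on the model space. The ordinary credible interval inherits a coverage guarantee after a check that uses only the posterior. The monotonicity condition is sharp, and with a fixed $g$ coverage can tend to zero. Under approximate sparsity, suitable priors give the interval of an investigator who knows the best instrument. The proof rests on a new inequality for Gaussian posterior odds, which also gives a valid way to average one-sided $p$-values under arbitrary, unknown Gaussian correlation.
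\end{abstract}

\section{Introduction}

An economist who estimates a causal effect by instrumental variables often has many candidate instruments and little guidance on which to use. Bayesian model averaging (BMA) promises to reflect this uncertainty in the reported result. Lenkoski, Eicher and Raftery (2014), henceforth LER, developed the idea for endogenous variable models. They average two-stage estimates over specifications with posterior weights, and they average $p$-values in the same way. Their frequentist guarantee is consistency in a fixed, identified model. This leaves open whether an averaged $p$-value is a $p$-value, and whether an averaged interval covers the effect.

We answer both questions for the exact posterior distribution under a large class of priors. The main requirement is that the first-stage prior contain a variance factor, such as Zellner's (1986) $g$, with a nonincreasing density. Posterior tail probabilities are then valid $p$-values in finite samples. Nothing is assumed about the true first stage, which may be sparse, dense, weak, zero or far outside the support of the prior. Nothing is assumed about the model space or its weights.

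Fully Bayesian averaging for this model was developed by Koop et al.\ (2012), Karl and Lenkoski (2012) and Steiner and Steel (2025). The last of these prove consistency of the conditional Bayes factors used to move between models. For a single specification, Kleibergen and Zivot (2003) relate particular posteriors to classical estimators. Closest to our message are Chamberlain and Imbens (1996, 2004). They found that diffuse priors on many first-stage coefficients give misleadingly precise answers, and that a normal random effects model with an unknown variance behaves much better. Our prior on the effect comes from Chamberlain (2007).

There were good reasons to expect no general coverage theorem. Inference after model selection or averaging is typically not uniformly valid (Leeb and P\"otscher, 2005; Kabaila et al., 2016), and weak instruments destroy the normal approximation that usually links credible sets to confidence sets. The established remedy is frequentist. A statistic, possibly a Bayes factor, is recalibrated at each null value by conditioning (Moreira, 2003; Andrews et al., 2006; Montiel Olea, 2020; Andrews and Mikusheva, 2022). M\"uller and Norets (2016) instead construct special priors that induce coverage in nonstandard problems. To our knowledge, no earlier result gives finite-sample validity of the posterior itself for arbitrary averaging weights.

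Our main tool is a dimension-free inequality: the log posterior odds between two suitable Gaussian mixtures are never more dispersed than a logistic variable. It extends to mixtures over arbitrary directions the one-dimensional reconciliation of posterior probabilities and $p$-values by Casella and Berger (1987).

The results concern uncertainty about instruments, all of which are taken to be valid. Covariates are retained in every model. The results apply to the joint posterior defined below, and not to the two-stage approximation of LER.

Section 2 sets out the likelihood and the prior. Section 3 establishes the validity of tests and credible sets. Section 4 shows that the condition on $g$ cannot be dropped, Section 5 treats efficiency, and Section 6 closes with the remaining limitations.

\section{Statistical Foundations}

\subsection{The Reduced-Form Likelihood}

The model is
\[
Y=W\beta+X\gamma+\eta,\qquad W=Z\theta+X\theta_X+\epsilon ,
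\]
where $Y$ and $W$ are $n\times1$, and the covariates $X$ and the $p_Z$ instruments $Z$ are fixed. The rows of the reduced-form errors $(\eta+\beta\epsilon,\ \epsilon)$ are independent $N(0,\Omega)$. The positive definite matrix $\Omega=(\omega_{ij})$ is treated as known until Theorem~\ref{thm:plug}.

We give $(\gamma,\theta_X)$ a flat prior, which amounts to partialling out $X$. So take $Z$ orthogonal to $X$. Let $K$ be its rank, and let the columns of $Q$ be an orthonormal basis of its column space. Put
\[
b=\frac{\omega_{12}}{\omega_{22}},\qquad c=\frac{\sqrt{\det\Omega}}{\omega_{22}},\qquad
\beta=b+c\tan\psi,\qquad \mu=\frac{Q'Z\theta}{\sqrt{\omega_{22}}\,\cos\psi},
\]
with $|\psi|<\pi/2$, and write $u_\psi=(\cos\psi,\sin\psi)'$. A sufficient statistic is the $K\times2$ matrix
\begin{equation}\label{eq:D}
D=\omega_{22}^{-1/2}\,Q'\bigl(W,\ (Y-bW)/c\bigr)=\mu u_\psi'+G,
\end{equation}
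where $G$ has independent standard normal entries.

We regard $\psi$ as a point of the circle $\R/\pi\mathbb{Z}$, on which $\beta=+\infty$ and $\beta=-\infty$ are joined. True values carry the subscript $0$, and $\Pr$ denotes probability under them. As in Moreira (2003),
\[
T=Du_{\psi_0}\sim N(\mu_0,I_K)\quad\text{and}\quad S=Du_{\psi_0+\pi/2}\sim N(0,I_K)
\]
are independent.

\subsection{Model Averaging Priors with a Monotone Scale}

We call a prior \emph{monotone} if $\psi$ is uniform and, independently of $\psi$,
\begin{equation}\label{eq:prior}
\mu=\pm\sqrt{U}\,\xi .
\end{equation}
Here the sign is fair, $U$ is uniform on $(0,1)$, $\xi$ is \emph{any} random vector in $\R^K$, and the three are independent. A uniform $\psi$ means that $\beta$ is Cauchy with location $b$ and scale $c$. Equation~(\ref{eq:prior}) says that $\mu$ is symmetric and 2-unimodal in the sense of Olshen and Savage (1970).

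By Khinchine's theorem, a positive variable with a nonincreasing density is the product of $U$ and an independent variable. Hence (\ref{eq:prior}) holds whenever, within each model, $\mu=\sqrt g\,\zeta$, where $\zeta$ is symmetric and $g$ is independent of $\zeta$ with a nonincreasing density.

The leading example is BMA with mixtures of $g$-priors. Give each subset $M$ of the instruments an arbitrary probability $p_M$. Let $P_M$ be the projection on the span of $Q'Z_M$, of rank $k_M$, and take $\mu\mid M,g\sim N(0,gP_M)$. For linearly independent columns this is
\[
\theta_M\mid \beta,M,g\sim N\bigl(0,\ g\,\Var(\epsilon_i\mid\eta_i)\,(Z_M'Z_M)^{-1}\bigr).
\]
The hyper-$g$ density $p(g)\propto(1+g)^{-a/2}$, $a>2$, and the hyper-$g/n$ density of Liang et al.\ (2008) are both decreasing. Symmetric shrinkage priors with a half-Cauchy global scale also satisfy (\ref{eq:prior}).

Let $\nu$ be the law of $\mu$ and put $\ell(w,s)=\exp(w's-|w|^2/2)$. The posterior density of $\psi$ is proportional to $m(Du_\psi)$, where $m(t)=\int\ell(v,t)\,\nu(dv)$. In the leading example,
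\begin{equation}\label{eq:m}
m(t)=\sum_M p_M\int(1+g)^{-k_M/2}\exp\Bigl\{\frac{g\,|P_Mt|^2}{2(1+g)}\Bigr\}\,p(g)\,dg .
\end{equation}
This is the usual integrated likelihood of a first-stage BMA regression, with $W$ replaced by a linear combination of $W$ and $Y$. We write $\Pi$ for the posterior distribution.

\subsection{Posterior Tail Probabilities}

If $\theta=0$, the law of the data does not depend on $\beta$. An interval that is always bounded therefore has minimal coverage zero (Gleser and Hwang, 1987; Dufour, 1997). Tails must be measured on the circle, and we define
\[
H(\psi_0)=\Pi\{\psi_0-\pi/2<\psi<\psi_0\},\qquad N(\psi_0)=\Pi\{|\psi-\psi_0|<\pi/3\},
\]
with arcs read modulo $\pi$. Thus $H$ is the posterior probability of the half circle below the hypothesized value, and $N$ is the probability of a wide neighborhood of that value. If a bounded interval containing $\beta_0$ has prior probability less than $1/2$ and posterior probability $1-\delta$, then
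\begin{equation}\label{eq:close}
|H(\psi_0)-\Pi(\beta<\beta_0)|\le\delta ,
\end{equation}
because the two events agree on that interval.

If $H_M$ is the same tail probability computed within model $M$, then $H=\sum_M\Pi(M)H_M$. So $H$ is a posterior-weighted average of the kind that LER proposed for specification tests.

\section{Validity of Bayesian Tests and Credible Sets}

\subsection{An Inequality for Gaussian Posterior Odds}

Let $\Lop f(s)=\Delta f(s)-s'\nabla f(s)$ be the Ornstein--Uhlenbeck operator on $\R^K$.

\begin{theorem}\label{thm:odds}
Let $A,B:\R^K\to(0,\infty)$ be twice continuously differentiable, with $\Lop A\le A$ and $\Lop B\le B$. Let $S\sim N(0,I_K)$, and let $F$ be the distribution function of $\log\{A(S)/B(S)\}$. Then
\[
F'\ge F(1-F)\quad\text{almost everywhere.}
\]
In particular, for $0<\alpha<1/2$,
\begin{equation}\label{eq:odds}
\Pr\Bigl\{\frac{A(-S)}{A(S)+A(-S)}\le\alpha\Bigr\}\le\alpha .
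\end{equation}
\end{theorem}
\inapp

The logistic distribution satisfies $F'=F(1-F)$, so it is the extreme case. The hypothesis $\Lop A\le A$ holds for the integrated likelihood of any mixture of uniform distributions on segments issuing from the origin. A first consequence does not involve instruments.

\begin{corollary}\label{cor:merge}
Let $z_1,\dots,z_J$ be jointly normal with nonpositive means, unit variances and any correlation matrix. Let $p_j=\Phi(-z_j)$, let $w_j>0$ be fixed, and put
\[
\bar p=\frac{\sum_j w_je^{z_j^2/2}\,p_j}{\sum_j w_je^{z_j^2/2}} .
\]
Then $\Pr(\bar p\le\alpha)\le\alpha$ for $0<\alpha<1/2$.
\end{corollary}
\inapp

The weights in $\bar p$ are posterior model probabilities when model $j$ has one coefficient, with a flat prior and $z$-statistic $z_j$. Equality holds when the $z_j$ coincide and have mean zero. For comparison, an average of arbitrarily dependent $p$-values with fixed weights must be doubled (see Vovk and Wang, 2020). The harmonic mean and Cauchy combinations rest on tail approximations (Wilson, 2019; Liu and Xie, 2020).

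\subsection{A Bayesian Test of the Structural Coefficient}

The next theorem is our main result.

\begin{theorem}\label{thm:main}
For every monotone prior, every $K$, every $(\beta_0,\theta_0)$ and all $\alpha,\delta\in(0,1/2)$:
\begin{enumerate}
\item[(a)] $\Pr\{H(\psi_0)\le\alpha\mid T\}\le\alpha$ and $\Pr\{H(\psi_0)\ge1-\alpha\mid T\}\le\alpha$;
\item[(b)] $\Pr\{N(\psi_0)\le\delta\}\le2\delta$.
\end{enumerate}
\end{theorem}
\inapp

Part (a) holds at each fixed parameter value, with no averaging over the prior. The posterior weights may favor whichever of exponentially many models happens to fit the noise, and no correction for this search is needed.

The statistic $H$ cannot detect a hypothesized value that lies opposite the bulk of the posterior on the circle. The score statistic of Kleibergen (2002) has the same blind spot. Part (b) lets us exclude such values.

\subsection{Credible Intervals and a Bayesian Check for Weak Instruments}

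Let $I_\alpha$ be the ordinary equal-tailed credible interval for $\beta$ with posterior probability $1-\alpha$. We say that the data \emph{pass the check} at tolerance $\delta$ if the \emph{prior} probability of $I_\delta$ is at most $1/6$.

\begin{theorem}\label{thm:sets}
Let $0<\alpha<2/3$ and $0<\delta<1/3$. For every monotone prior, every $K$ and every $(\beta_0,\theta_0)$:
\begin{enumerate}
\item[(a)] The set $C=\{\psi:\ \alpha/2<H(\psi)<1-\alpha/2,\ N(\psi)>\delta\}$ satisfies both
\[
\Pi(C)\ge1-\alpha-2\delta\quad\text{for all data},\qquad \Pr(\psi_0\in C)\ge1-\alpha-2\delta .
\]
\item[(b)] $\Pr\{\text{the data pass the check and }\beta_0\notin I_\alpha\}\le\alpha+4\delta$.
\end{enumerate}
\end{theorem}
\inapp

For example, report the ordinary $96\%$ credible interval if the $99.75\%$ interval has prior probability at most $1/6$, and report the whole line otherwise. This rule has coverage at least $95\%$. The check plays the part of the pretests of Stock and Yogo (2005) and Andrews (2018), and its threshold does not depend on the number of instruments or on the model space.

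Part (b) also has an asymptotic reading. Take any sequence of designs, parameters and monotone priors along which the prior probability of $I_\delta$ tends to zero in probability for each $\delta$. Then $I_\alpha$ has limiting coverage at least $1-\alpha$. Concentration of the posterior is enough, whatever its shape.

\begin{theorem}\label{thm:plug}
Let $d=n-\operatorname{rank}(X)-K>3$. Replace $\Omega$ throughout by its unbiased estimate from the residuals of $(Y,W)$ on $(X,Z)$, keeping $\nu$ fixed. Then the unconditional sampling bounds of Theorems~\ref{thm:main} and~\ref{thm:sets} hold up to an additive error of $\sqrt{5K/\{4(d-3)\}}$.
\end{theorem}
\inapp

The error vanishes when $K/d\to0$, uniformly over parameters and monotone priors.

\section{The Role of the Prior on $g$}

\begin{theorem}\label{thm:sharp}
Fix $\alpha\in(0,1/2)$ and $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $g$ have a bounded, continuously differentiable density $p$ on $(0,\infty)$, with $p'(g_0)>0$ for some $g_0$. Take $K=1$, a uniform $\psi$, the prior $\mu=\pm\tau\sqrt g$ and the true value $\mu_0=\tau\sqrt{g_0}$. Then $\Pr\{H(\psi_0)\le\alpha\}>\alpha$ for all large $\tau$.
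\item[(b)] Take a uniform $\psi$ and $K$ orthogonal instruments, each included independently with a fixed probability $q\in(0,1]$, and use the $g$-prior with a fixed $g>0$. Let $\theta_0=0$ and fix $\beta_0$ and $\Omega$. As $K\to\infty$, we have $\Pr\{\alpha<H(\psi_0)<1-\alpha\}\to0$ and
\[
\Pr\{\text{the data pass the check and }\beta_0\notin I_\alpha\}\to1 .
\]
For $q=1$ the same holds along any sequence $g\ge1$, including the unit information value $g=n$.
\end{enumerate}
\end{theorem}
\inapp

Among bounded smooth densities for $g$, then, Theorem~\ref{thm:main}(a) holds for all priors $\mu=\sqrt g\,\zeta$ if and only if the density is nonincreasing. Part (b) shows that the failure can be complete: with irrelevant instruments, the posterior settles on a random value of $\beta$. This is the false precision observed by Chamberlain and Imbens (1996), and averaging over all subsets does not remove it.

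\section{Efficiency under Instrument Uncertainty}

It remains to show that validity does not come from wide intervals. Consider a sequence of problems with $\lambda=|\mu_0|\to\infty$ and $\psi_0$ bounded away from $\pm\pi/2$. Then $\lambda^2$ has the order of the concentration parameter $|Z\theta_0|^2/\omega_{22}$. Put $z=\mu_0'S/\lambda\sim N(0,1)$.

\begin{theorem}\label{thm:eff}
Use the prior (\ref{eq:m}) with a hyper-$g$ density and a fixed $a>2$.
\begin{enumerate}
\item[(a)] Let $p_M\propto\{|M|/(16p_Z)\}^{2|M|}$, with $0^0=1$. Suppose that some model $M$, of size $s$, satisfies
\[
|\mu_0-P_M\mu_0|=o(\lambda),\qquad s\log(ep_Z/s)=o(\lambda^2).
\]
Then the total variation distance between the posterior law of $\lambda(\psi-\psi_0)$ and $N(z,1)$ tends to zero in probability.
\item[(b)] Let the only model be the full one. If $\lambda^2/\sqrt K\to\infty$, then the posterior probability of each fixed neighborhood of $\psi_0$ tends to one in probability.
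\end{enumerate}
\end{theorem}
\inapp

In both cases the data pass the check with probability tending to one. In case (a), the delta method gives the endpoints of $I_\alpha$ as
\[
\beta_0+\frac{\sigma_\eta}{|Z\theta_0|}\bigl\{z\pm\Phi^{-1}(1-\alpha/2)+o_P(1)\bigr\},
\]
where $\sigma_\eta^2=\Var(\eta_i)$. This is the interval of an investigator who knows the best instrument $Z\theta_0$. It follows that the bound in Theorem~\ref{thm:main}(a) cannot be improved. No condition is placed on the correlations among instruments or on the smallest coefficient. Belloni et al.\ (2012) prove a frequentist counterpart for the Lasso, and the model weights are of the type used by Castillo and van der Vaart (2012).

Case (b) is the many weak instruments regime of Chao and Swanson (2005), whose rate condition cannot be weakened for an unrestricted first stage (Mikusheva and Sun, 2022). It allows $\lambda^2/K\to0$, so that the first stage cannot be estimated consistently. Theorem~\ref{thm:sets} still gives limiting coverage of at least $1-\alpha$.

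\section{Conclusion}

With a monotone prior on $g$, averaging over instruments yields posterior statements that are also valid frequentist statements. The choice of models and weights affects the length of the interval, but it cannot invalidate the test. A researcher may therefore encode beliefs about competing theories in the first-stage prior, and a reader who rejects those beliefs can still rely on the result.

The finite-sample theory uses normal, homoskedastic errors and one endogenous regressor. We have not treated several endogenous regressors, or an unknown $\Omega$ when $K$ is proportional to $n$. Nor do the theorems cover averaging over covariates in the structural equation, where dropping a variable with a small coefficient biases the estimate. A corresponding guarantee there would appear to need restrictions on the omitted coefficients.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
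\item Andrews, D.W.K., Moreira, M.J. and Stock, J.H. (2006). Optimal two-sided invariant similar tests for instrumental variables regression. \emph{Econometrica} 74, 715--752.
\item Andrews, I. (2018). Valid two-step identification-robust confidence sets for GMM. \emph{Rev. Econ. Statist.} 100, 337--348.
\item Andrews, I. and Mikusheva, A. (2022). Optimal decision rules for weak GMM. \emph{Econometrica} 90, 715--748.
\item Arnaudon, M., Bonnefont, M. and Joulin, A. (2018). Intertwinings and generalized Brascamp--Lieb inequalities. \emph{Rev. Mat. Iberoam.} 34, 1021--1054.
\item Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica} 80, 2369--2429.
\item Casella, G. and Berger, R.L. (1987). Reconciling Bayesian and frequentist evidence in the one-sided testing problem. \emph{JASA} 82, 106--111.
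\item Castillo, I. and van der Vaart, A. (2012). Needles and straw in a haystack. \emph{Ann. Statist.} 40, 2069--2101.
\item Chamberlain, G. (2007). Decision theory applied to an instrumental variables model. \emph{Econometrica} 75, 609--652.
\item Chamberlain, G. and Imbens, G. (1996). Hierarchical Bayes models with many instrumental variables. NBER Technical Working Paper 204.
\item Chamberlain, G. and Imbens, G. (2004). Random effects estimators with many instrumental variables. \emph{Econometrica} 72, 295--306.
\item Chao, J.C. and Swanson, N.R. (2005). Consistent estimation with a large number of weak instruments. \emph{Econometrica} 73, 1673--1692.
\item Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. \emph{Econometrica} 65, 1365--1387.
\item Ghosal, S., Ghosh, J.K. and van der Vaart, A. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.
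\item Gleser, L.J. and Hwang, J.T. (1987). The nonexistence of $100(1-\alpha)\%$ confidence sets of finite expected diameter in errors-in-variables and related models. \emph{Ann. Statist.} 15, 1351--1362.
\item H\"ormander, L. (1965). $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \emph{Acta Math.} 113, 89--152.
\item Kabaila, P., Welsh, A.H. and Abeysekera, W. (2016). Model-averaged confidence intervals. \emph{Scand. J. Statist.} 43, 35--48.
\item Karl, A. and Lenkoski, A. (2012). Instrumental variable Bayesian model averaging via conditional Bayes factors. arXiv:1202.5846.
\item Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} 18, 191--219.
\item Kleibergen, F. (2002). Pivotal statistics for testing structural parameters in instrumental variables regression. \emph{Econometrica} 70, 1781--1803.
\item Kleibergen, F. and Zivot, E. (2003). Bayesian and classical approaches to instrumental variable regression. \emph{J. Econometrics} 114, 29--72.
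\item Koop, G., Leon-Gonzalez, R. and Strachan, R. (2012). Bayesian model averaging in the instrumental variable regression model. \emph{J. Econometrics} 171, 237--250.
\item Leeb, H. and P\"otscher, B.M. (2005). Model selection and inference: facts and fiction. \emph{Econometric Theory} 21, 21--59.
\item Lenkoski, A., Eicher, T.S. and Raftery, A.E. (2014). Two-stage Bayesian model averaging in endogenous variable models. \emph{Econometric Reviews} 33, 122--151. arXiv:1202.5858.
\item Liang, F., Paulo, R., Molina, G., Clyde, M.A. and Berger, J.O. (2008). Mixtures of $g$ priors for Bayesian variable selection. \emph{JASA} 103, 410--423.
\item Liu, Y. and Xie, J. (2020). Cauchy combination test. \emph{JASA} 115, 393--402.
\item Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. \emph{Rev. Econ. Stud.} 89, 2663--2686.
\item Montiel Olea, J.L. (2020). Admissible, similar tests: a characterization. \emph{Econometric Theory} 36, 347--366.
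\item Moreira, M.J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71, 1027--1048.
\item M\"uller, U.K. and Norets, A. (2016). Coverage inducing priors in nonstandard inference problems. \emph{JASA} 111, 1233--1241.
\item Olshen, R.A. and Savage, L.J. (1970). A generalized unimodality. \emph{J. Appl. Probab.} 7, 21--34.
\item Steiner, G. and Steel, M. (2025). Bayesian model averaging in causal instrumental variable models. arXiv:2504.13520.
\item Stock, J.H. and Yogo, M. (2005). Testing for weak instruments in linear IV regression. In \emph{Identification and Inference for Econometric Models}, Cambridge University Press.
\item Vovk, V. and Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika} 107, 791--808.
\item Walker, S. (2004). New approaches to Bayesian consistency. \emph{Ann. Statist.} 32, 2028--2043.
\item Wilson, D.J. (2019). The harmonic mean $p$-value for combining dependent tests. \emph{PNAS} 116, 1195--1200.
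\item Zellner, A. (1986). On assessing prior distributions and Bayesian regression analysis with $g$-prior distributions. In \emph{Bayesian Inference and Decision Techniques}, North-Holland.
\end{list}}

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\emph{Proof of Theorem~\ref{thm:odds}}: Expectations are over $S$. Gaussian integration by parts reads $\E[f\Lop u]=-\E[\nabla f'\nabla u]$.

\emph{Step 1: a weighted variance bound.} Let $\Psi>0$ be $C^2$, with $V=1-\Lop\Psi/\Psi\ge0$. Let $f$ be bounded and $C^1$, and suppose that $|\nabla f|^2\le Vw$ for a bounded function $w\ge0$. We claim that
\begin{equation}\label{eq:BL}
\Var f\le\E w .
\end{equation}
This is a generalized Brascamp--Lieb inequality of the kind obtained by Arnaudon et al.\ (2018). We prove the version needed here by the duality method of H\"ormander (1965).

For smooth, compactly supported $y$,
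\[
\E[Vy^2]=\E y^2+\E\bigl[\nabla\Psi'\nabla(y^2/\Psi)\bigr]
=\E y^2+\E|\nabla y|^2-\E\Bigl|\nabla y-\frac{y\nabla\Psi}{\Psi}\Bigr|^2
\le\E y^2+\E|\nabla y|^2 .
\]
Smooth cutoffs and Fatou's lemma extend the inequality to polynomials $y$. Let $u$ be a polynomial. Since $\partial_i\Lop u=\Lop\partial_iu-\partial_iu$,
\[
\E(\Lop u)^2=\sum_i\E\bigl[(\partial_iu)^2+|\nabla\partial_iu|^2\bigr]\ge\E\bigl[V|\nabla u|^2\bigr].
\]
By Cauchy--Schwarz, $\E[|\nabla f||\nabla u|]\le(\E w)^{1/2}\{\E(\Lop u)^2\}^{1/2}$. This is finite and $f$ is bounded, so cutoffs justify integration by parts, and
\[
|\E[f\Lop u]|\le(\E w)^{1/2}\{\E(\Lop u)^2\}^{1/2}.
\]
The operator $\Lop$ multiplies Hermite polynomials of degree $j$ by $-j$. Hence the functions $\Lop u$ are all the polynomials with mean zero, and these are dense among square integrable functions with mean zero. This proves (\ref{eq:BL}).

\emph{Step 2: the choice of $\Psi$.} Put $R=\log(A/B)$. Let $k$ be a smooth, compactly supported probability density on $\R$, with distribution function $h$. Define
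\[
\rho(x)=\int\min(e^{x-t},1)\,k(t)\,dt,\qquad \Psi=B\,\rho(R).
\]
Then $\rho'(x)=\int_x^\infty e^{x-t}k(t)\,dt$. So $\rho>0$, $0\le\rho'\le\rho\le1$ and $\rho''=\rho'-k$. Using
\[
\Lop R=\frac{\Lop A}{A}-\frac{\Lop B}{B}-|\nabla\log A|^2+|\nabla\log B|^2
\]
and the product rule, with $\rho$ and its derivatives evaluated at $R$, we find
\[
\frac{\Lop\Psi}{B}=\rho'\,\frac{\Lop A}{A}+(\rho-\rho')\frac{\Lop B}{B}+(\rho''-\rho')|\nabla R|^2
\le\rho-k(R)|\nabla R|^2 .
\]
Therefore $V\ge k(R)|\nabla R|^2/\rho\ge k(R)|\nabla R|^2$. For $f=h(R)$ this gives $|\nabla f|^2\le Vk(R)$, and (\ref{eq:BL}) yields
\begin{equation}\label{eq:hk}
\Var\,h(R)\le\E\,k(R).
\end{equation}

\emph{Step 3: a limit.} Let $F$ be differentiable at $r$, as it is almost everywhere. Apply (\ref{eq:hk}) to the density $x\mapsto\varepsilon^{-1}k((x-r)/\varepsilon)$ and let $\varepsilon\downarrow0$. The left side tends to $F(r)\{1-F(r)\}$. The right side equals
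\[
-\int\frac{F(r+\varepsilon y)-F(r)}{\varepsilon}\,k'(y)\,dy ,
\]
which tends to $F'(r)$. This proves the first assertion.

Now take $B(s)=A(-s)$, which also satisfies $\Lop B\le B$. Then $R$ is odd, so $F(0)\ge1/2$. Let $r>0$ with $F(r)<1$. On $[0,r]$ the function $\log\{F/(1-F)\}$ is nondecreasing and has derivative at least $1$ almost everywhere. Its value at $r$ is therefore at least $r$. So $\Pr(R>r)\le1/(1+e^r)$ for all $r>0$. Letting $r\uparrow\log\{(1-\alpha)/\alpha\}$ gives (\ref{eq:odds}). \qed

\bigskip
\emph{Proof of Corollary~\ref{cor:merge}}: Let $\phi$ be the standard normal density and put
\[
A_1(x)=\Phi(x)/\phi(x)=\int_0^\infty e^{tx-t^2/2}\,dt .
\]
This function is increasing, and $A_1'=1+xA_1$, so $A_1''-xA_1'=A_1$. We have
\[
\bar p=\frac{\sum_j w_jA_1(-z_j)}{\sum_j w_jA_1(z_j)+\sum_j w_jA_1(-z_j)} .
\]
This decreases in each $z_j$, so it suffices to treat zero means. Write $z_j=e_j'S$ with unit vectors $e_j$. Then $A(s)=\sum_jw_jA_1(e_j's)$ satisfies $\Lop A=A$, and (\ref{eq:odds}) applies. \qed

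\bigskip
\emph{Proof of Theorem~\ref{thm:main}}: Call $A$ a \emph{segment mixture} if
\[
A(s)=\int\!\!\int_0^r\ell(x\xi,s)\,dx\ \Lambda(d\xi,dr)
\]
for a finite nonzero measure $\Lambda$ on $\R^K\times(0,1]$. For each $j$, the quantity $|w|^j\ell(w,s)$ is bounded uniformly in $w$ and locally uniformly in $s$. So $A$ is smooth and may be differentiated under the integral. Since $\Lop\ell(x\xi,\cdot)=-x\,\partial_x\ell(x\xi,\cdot)$,
\[
\Lop\int_0^r\ell(x\xi,\cdot)\,dx=\int_0^r\ell(x\xi,\cdot)\,dx-r\,\ell(r\xi,\cdot).
\]
Every segment mixture therefore satisfies $\Lop A\le A$, and hence (\ref{eq:odds}).

Under a monotone prior, the mean matrix in (\ref{eq:D}) can be written as $\xi y'$. Here $y$ is uniform on the unit disk and independent of $\xi$, $|y|^2=U$, and $\psi$ is the angle of $y$ modulo $\pi$. Let $(y_1,y_2)$ be the coordinates of $y$ in any orthonormal basis $(e_1,e_2)$. The posterior density of $y$ on the disk is proportional to
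\begin{equation}\label{eq:disk}
\E_\xi\bigl[\ell(y_1\xi,De_1)\,\ell(y_2\xi,De_2)\bigr].
\end{equation}
By the \emph{mass} of a region we mean the integral of (\ref{eq:disk}) over it. After a rotation we may take $\psi_0=0$.

(a) Use the basis $(u_0,u_{\pi/2})$, so that $De_1=T$ and $De_2=S$. The half circle above $\psi_0$ corresponds to $\{y_1y_2>0\}$, which has mass
\[
A(S)=\E_\xi\int_{-1}^1\ell(y_1\xi,T)\int_0^{\sqrt{1-y_1^2}}\ell\bigl(x\operatorname{sgn}(y_1)\xi,S\bigr)\,dx\,dy_1 .
\]
The half circle below $\psi_0$ has mass $A(-S)$. For fixed $T$, the function $A$ is a segment mixture, because $\ell(\cdot,T)\le e^{|T|^2/2}$. Since $S$ is standard normal given $T$, the first bound is (\ref{eq:odds}). The second follows on replacing $S$ by $-S$.

(b) Replacing $\xi$ by $-\xi$ whenever $\xi'\mu_0<0$ does not change the prior. So assume $\xi'\mu_0\ge0$. Let $E_1$ and $F_1$ be the sectors of the disk with angles in $(\pi/3,2\pi/3)$ and $(0,\pi/3)$. Use the basis $(u_{\pi/3},u_{5\pi/6})$, and put $r(y_1)=\min\{\sqrt3\,y_1,(1-y_1^2)^{1/2}\}$ for $0<y_1<1$. Then
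\[
E_1=\{0<y_2<r(y_1)\},\qquad F_1=\{-r(y_1)<y_2<0\}.
\]
Also $De_2=\tilde S-(\sqrt3/2)\mu_0$, where $\tilde S$ is standard normal and independent of $De_1$. Thus
\[
\ell(y_2\xi,De_2)=\ell(y_2\xi,\tilde S)\exp\{-(\sqrt3/2)\,y_2\,\xi'\mu_0\}.
\]
The last factor is at most $1$ on $E_1$ and at least $1$ on $F_1$. So $E_1$ has mass at most $A(\tilde S)$ and $F_1$ has mass at least $A(-\tilde S)$, where
\[
A(s)=\E_\xi\int_0^1\ell(y_1\xi,De_1)\int_0^{r(y_1)}\ell(x\xi,s)\,dx\,dy_1
\]
is a segment mixture for fixed $De_1$. By (\ref{eq:odds}),
\[
\Pr\{\delta\,\Pi(E_1)\ge(1-\delta)\,\Pi(F_1)\}\le\delta .
\]
The same bound holds for the reflections $E_2,F_2$ of these sectors in the axis $u_0$. Finally,
\[
1-N(\psi_0)=\Pi(E_1)+\Pi(E_2),\qquad N(\psi_0)\ge\Pi(F_1)+\Pi(F_2).
\]
So $N(\psi_0)\le\delta$ implies $\delta\,\Pi(E_i)\ge(1-\delta)\,\Pi(F_i)$ for $i=1$ or $i=2$. \qed

\bigskip
\emph{Proof of Theorem~\ref{thm:sets}}: The posterior of $\psi$ has a positive continuous density, so endpoints of arcs are immaterial.

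(a) Coverage follows from Theorem~\ref{thm:main} and a union bound. For the posterior probability, let $E=\{H\le\alpha/2\}$, a closed set, and write $J(x)=(x-\pi/2,x]$. Suppose $x_0\in E$, and let $x_1$ be the last point of $E$ in $[x_0,x_0+\pi/2]$. Then $x_1<x_0+\pi/2$, because $H(x+\pi/2)=1-H(x)$.

A point $x_2\in E\setminus J(x_1)$ would lie in $(x_0+\pi/2,\ x_1+\pi/2]$. The arcs $J(x_0)$, $J(x_1)$ and $J(x_2)$ would then cover the circle, although their total probability is at most $3\alpha/2<1$. Hence $E\subset J(x_1)$ and $\Pi(E)\le\alpha/2$. In the same way, $\Pi\{H\ge1-\alpha/2\}\le\alpha/2$.

Next divide the circle into three half-open arcs of length $\pi/3$. An arc that meets $\{N\le\delta\}$ has posterior probability at most $\delta$. Since $3\delta<1$, at most two arcs meet this set. So $\Pi\{N\le\delta\}\le2\delta$, and (a) follows.

(b) We may assume $\alpha+4\delta<1$. Suppose that the data pass the check and $\beta_0\notin I_\alpha$. Then $I_\delta$ is an arc of length at most $\pi/6$, and there are three cases.
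\begin{itemize}
\item If the arc contains $\psi_0$, then $\min\{H(\psi_0),1-H(\psi_0)\}\le\alpha/2+\delta$, by (\ref{eq:close}).
\item If it contains $\psi_0+\pi/2$, then $N(\psi_0)\le\delta$.
\item Otherwise it lies in one of the two half circles, and $\min\{H(\psi_0),1-H(\psi_0)\}\le\delta$.
\end{itemize}
By Theorem~\ref{thm:main}, the probability of the union is at most $2(\alpha/2+\delta)+2\delta$. \qed

\bigskip
\emph{Proof of Theorem~\ref{thm:plug}}: The estimate $\hat\Omega$ is independent of $Q'(Y,W)$, and $d\hat\Omega$ is Wishart with $d$ degrees of freedom. Condition on $\hat\Omega$. The bounds would hold exactly if the $K$ rows of $Q'(Y,W)$ had their true means and covariance $\hat\Omega$. The Kullback--Leibler divergence of that law from the true law is
\[
\tfrac K2\bigl\{\operatorname{tr}(\Omega^{-1}\hat\Omega)-2-\log\det(\Omega^{-1}\hat\Omega)\bigr\}.
\]
The trace has mean $2$, and the determinant is distributed as the independent product $\chi^2_d\chi^2_{d-1}/d^2$. By Jensen's inequality, the expected divergence is at most
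\[
\frac K2\Bigl(\log\frac d{d-2}+\log\frac d{d-3}\Bigr)\le\frac{5K}{2(d-3)} .
\]
Pinsker's and Jensen's inequalities bound the expected total variation distance by the stated quantity. \qed

\bigskip
\emph{Proof of Theorem~\ref{thm:sharp}}: (a) The prior density of $y=(\E T,\E S)\in\R^2$ is proportional to $p(|y|^2/\tau^2)$. Put $\chi(x)=1\{x>0\}-(1-\alpha)$. Then $H(\psi_0)\le\alpha$ if and only if
\[
J=\E_y\bigl[\chi(y_1y_2)\,p(|y|^2/\tau^2)\bigr]\ge0,\qquad y\sim N\bigl((T,S),I_2\bigr).
\]
Suppose that $|T-\mu_0|$ and $|S|$ are at most $\tau^{1/4}$, which fails with probability $o(\tau^{-2})$. The region $|y-(T,S)|>\tau^{1/4}$ contributes $o(\tau^{-2})$ to $J$. On its complement $y_1>0$, and by the mean value theorem
\[
p(|y|^2/\tau^2)=p(y_1^2/\tau^2)+\tau^{-2}y_2^2\{p'(g_0)+o(1)\}
\]
uniformly. As $y_1$ and $y_2$ are independent,
\[
J=\{p(g_0)+o(1)\}\{\Phi(S)-1+\alpha\}+\tau^{-2}\bigl\{p'(g_0)\,\E_y[\chi(y_2)y_2^2]+o(1+S^2)\bigr\}.
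\]
Here $p(g_0)>0$, since $p\ge0$ and $p'(g_0)\ne0$. Let $s_\alpha=\Phi^{-1}(1-\alpha)>0$. At $S=s_\alpha$ we have $\E_y[\chi(y_2)y_2^2]=s_\alpha\phi(s_\alpha)>0$.

In a fixed neighborhood of $s_\alpha$, the second term of $J$ therefore exceeds a positive multiple of $\tau^{-2}$. To the right of that neighborhood, the first term is bounded away from zero and the second is $O(\tau^{-3/2})$. So there is $c_1>0$ such that, for large $\tau$, $J>0$ whenever $s_\alpha-c_1\tau^{-2}\le S\le\tau^{1/4}$. It follows that
\[
\Pr\{H(\psi_0)\le\alpha\}\ge\alpha+c_1\phi(s_\alpha)\tau^{-2}-o(\tau^{-2})>\alpha .
\]

(b) Take the columns of $Q$ proportional to the instruments. Up to a constant, the log posterior density is $\sum_{j\le K}f(D_ju_\psi)$, where the rows $D_j$ are independent $N(0,I_2)$ and
\[
f(x)=\log\bigl\{1-q+q(1+g)^{-1/2}e^{\kappa x^2/2}\bigr\},\qquad\kappa=g/(1+g).
\]
Since $|f'(x)|\le|x|$, each summand has finite second moment in the Sobolev space of functions on the circle with a square integrable derivative. By the Hilbert space central limit theorem, the centered sum divided by $\sqrt K$ converges in law in that space, and hence in the uniform norm. The limit is a continuous stationary Gaussian process.

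Its increments between distinct points have positive variance, because $f$ is strictly increasing in $|x|$. A continuous Gaussian process on a compact metric space with this property has a unique maximizer almost surely (Kim and Pollard, 1990, Lemma 2.6). By stationarity the maximizer is uniform.

On a probability space where the convergence is almost sure, the factor $\sqrt K$ forces the posterior to converge to the point mass at this maximizer. The maximizer almost surely differs from $\psi_0$, $\psi_0+\pi/2$ and $\pi/2$, and both claims follow. If $q=1$, then $f(x)$ is $\kappa x^2/2$ plus a constant, and the argument applies to any sequence $\kappa\in[1/2,1)$. \qed

\bigskip
\emph{Proof of Theorem~\ref{thm:eff}}: Rotate so that $\psi_0=0$, and write $t\in(-\pi/2,\pi/2]$ for the angle. Then $T=\mu_0+G_1$ and $S=G_2$, where $G_1,G_2$ are the columns of $G$.

(a) Steps 1 and 2 follow the prior mass and square-root summability arguments of Ghosal et al.\ (2000) and Walker (2004).

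\emph{Step 1: two properties of the prior.} The normalizing constant of the weights is at least $1$ and is bounded. Since $\binom{p_Z}{j}\le(ep_Z/j)^j$,
\begin{equation}\label{eq:sum}
\sum_M4^{k_M}\sqrt{p_M}\le\sum_{j\ge0}(e/4)^j<\infty .
\end{equation}
Next, for each fixed $\varepsilon>0$,
\begin{equation}\label{eq:mass}
\log\nu\{|v-\mu_0|\le\varepsilon\lambda\}=o(\lambda^2).
\end{equation}
To see this, take the model $M$ of the hypothesis, for which $-\log p_M=o(\lambda^2)$ and $1\le k_M=o(\lambda^2)$. The range $\lambda^2/k_M\le g\le2\lambda^2/k_M$ has prior probability at least a constant times $\lambda^{2-a}$. For such $g$, the law $N(0,gP_M)$ gives the ball of radius $\varepsilon\lambda/2$ about $P_M\mu_0$ probability at least
\[
e^{-\lambda^2/(2g)}\Pr(g\chi^2_{k_M}\le\varepsilon^2\lambda^2/4)\ge e^{-k_M/2}\Pr(\chi_1^2\le\varepsilon^2/8)^{k_M}.
\]
This proves (\ref{eq:mass}).

\emph{Step 2: localization.} Put $\Gamma=(v\cos t-\mu_0,\ v\sin t)$. In the Frobenius norm,
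\[
\|\Gamma\|^2=|v-\mu_0\cos t|^2+\lambda^2\sin^2t .
\]
The likelihood ratio against the truth is $L(v,t)=\exp(\operatorname{tr}\Gamma'G-\|\Gamma\|^2/2)$. The posterior density of $t$ is proportional to $q(t)=\int L(v,t)\,\nu(dv)$. Restrict this integral to the ball in (\ref{eq:mass}) and apply Jensen's inequality. This gives
\[
\log q(0)\ge-\varepsilon^2\lambda^2/2-o(\lambda^2)-O_P(\lambda)
\]
for each $\varepsilon>0$.

Let $\chi_M$ be the squared norm of the projection of $G$ on the span of $\mu_0$ and the range of $P_M$. It is chi-squared with at most $2(k_M+1)$ degrees of freedom, so $\E e^{3\chi_M/8}\le4^{k_M+1}$. By (\ref{eq:sum}), the sum $\Xi=\sum_Mp_Me^{3\chi_M/4}$ has $\E\sqrt\Xi=O(1)$. For $v$ in the range of $P_M$,
\begin{equation}\label{eq:env}
\log L(v,t)\le\|\Gamma\|\sqrt{\chi_M}-\|\Gamma\|^2/2\le3\chi_M/4-\|\Gamma\|^2/6 .
\end{equation}

For $\varepsilon\le1/4$, define
\[
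\mathcal V=\{v:\ |v-\mu_0|\le2\varepsilon\lambda,\ |(v-\mu_0)'G_1|\le2\varepsilon\lambda^2\}.
\]
We claim that, for $v$ in the range of $P_M$,
\[
\log L(v,t)\le3\chi_M/4-\varepsilon^2\lambda^2/6\qquad\text{if }v\notin\mathcal V\text{ or }|\sin t|>\varepsilon .
\]
If $\|\Gamma\|>\varepsilon\lambda$, this is (\ref{eq:env}). Otherwise $|\sin t|\le\varepsilon$ and $|v-\mu_0|\le2\varepsilon\lambda$, so $v\notin\mathcal V$ forces $\chi_M>\lambda^2$. In that case $\log L\le\varepsilon\lambda\sqrt{\chi_M}\le3\chi_M/4-\lambda^2/2$, which proves the claim.

Put $q_1(t)=1\{|\sin t|\le\varepsilon\}\int_{\mathcal V}L(v,t)\,\nu(dv)$. With probability tending to one,
\begin{equation}\label{eq:loc}
\sup_t\{q(t)-q_1(t)\}\le\Xi\,e^{-\varepsilon^2\lambda^2/6}\le q(0)\,e^{-\varepsilon^2\lambda^2/7}.
\end{equation}
This holds for each fixed $\varepsilon$. It therefore holds along some sequence $\varepsilon\to0$ with $\varepsilon^2\lambda\to\infty$, which we now use.

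\emph{Step 3: the local limit.} Work on the event that $q_1(0)>0$ and $|\mu_0'G_1|\le\varepsilon\lambda^2$. This event depends only on $T$ and has probability tending to one. Let $\nu_T$ be the probability measure proportional to $1_{\mathcal V}(v)L(v,0)\,\nu(dv)$, which also depends only on $T$. For $|\sin t|\le\varepsilon$ and $x=\lambda t$,
\[
f(x):=\frac{q_1(t)}{q_1(0)}=\int e^{r(v,t)}\,\ell(v\sin t,S)\,\nu_T(dv),
\]
where
\[
r(v,t)=(1-\cos t)\Bigl\{\frac{1+\cos t}2\,|v|^2-v'T\Bigr\}.
\]
Set $f(x)=0$ for all other $x$. On $\mathcal V$, both $|v|^2$ and $v'T$ equal $\lambda^2\{1+O(\varepsilon)\}$. Hence, for an absolute constant $C_0$,
\[
|r(v,t)|\le C_0\varepsilon x^2,\qquad |v\sin t-x\mu_0/\lambda|\le C_0\varepsilon|x| .
\]
The $L^1$ distance between $N(w,I)$ and $N(w^*,I)$ is at most $|w-w^*|$. So, for each fixed $x$,
\[
\E\bigl[\,|f(x)-e^{xz-x^2/2}|\ \big|\ T\bigr]\to0
\]
uniformly on our event. Moreover $|v'\mu_0\sin t|/\lambda\ge|x|/2$ on $\mathcal V$ for small $\varepsilon$. A Gaussian change of measure then gives, for each fixed $z_*>0$,
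\[
\E\bigl[1\{|z|\le z_*\}f(x)\mid T\bigr]\le e^{C_0\varepsilon x^2}\,\Phi(z_*-|x|/2).
\]
For small $\varepsilon$, the right side is bounded by a fixed integrable function of $x$. By dominated convergence, and since $z_*$ is arbitrary,
\[
\int|f(x)-e^{xz-x^2/2}|\,dx\to0\quad\text{in probability.}
\]
By (\ref{eq:loc}), we also have $\lambda\int(q-q_1)\,dt/q_1(0)\to0$ in probability. Normalizing proves (a).

(b) Put $j=(K+a-2)/2$. Substituting $\kappa=g/(1+g)$ in (\ref{eq:m}) shows that $m(v)$ is proportional to $h(|v|^2)$, where
\[
h(y)=\int_0^1(1-\kappa)^{j-1}e^{\kappa y/2}\,d\kappa .
\]
The function $h$ is increasing. The derivative of $(1-\kappa)^je^{\kappa y/2}$ in $\kappa$ has a negative integral over $(0,1)$, which gives
\[
(\log h)'(y)\ge\tfrac12(1-2j/y).
\]
Uniformly in $t$,
\[
|Du_t|^2=K+\lambda^2\cos^2t+O_P(\sqrt K+\lambda)=K+\lambda^2\{\cos^2t+o_P(1)\}.
\]
Fix $\varepsilon\in(0,1/4)$. With probability tending to one, the log posterior density on $\{\sin^2t\le\varepsilon\}$ exceeds its supremum on $\{\sin^2t\ge4\varepsilon\}$ by at least
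\[
\log h\bigl(K+(1-2\varepsilon)\lambda^2\bigr)-\log h\bigl(K+(1-3\varepsilon)\lambda^2\bigr)
\ge\frac{\varepsilon\lambda^2}{2}\cdot\frac{\lambda^2/4-a}{K+\lambda^2}.
\]
The right side tends to infinity. So $\Pi\{\sin^2t\ge4\varepsilon\}\to0$ in probability. \qed

\end{document}
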